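\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\br}[1]{\langle #1 \rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[A short proof of magnetic resolvent estimates]{A short proof of the high frequency resolvent estimates for the magnetic Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the high frequency resolvent estimates of Mero\~no, Potenciano-Machado and Salo for Schr\"odinger operators with large, bounded magnetic potentials in dimensions $n \geq 2$. We average the solution over a fraction of a wavelength and apply one commutator inequality to the average. We also settle whether the constant can be chosen independently of the potentials: it can if $n=2$, and it cannot if $n \geq 3$.
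\end{abstract}

\maketitle

\section{Introduction}

Scattering theory, local smoothing and local energy decay all rely on bounds for the resolvent at large energies. The model is the bound for the Laplacian in $\mR^n$ (see \cite{Agmon}). Write $\br{x} = (1+\abs{x}^2)^{1/2}$ and $\norm{f}_{L^2_\delta} = \norm{\br{x}^\delta f}_{L^2}$. If $\delta>1/2$, $\Im z \neq 0$ and $\Re z = \lambda \geq 1$, then
\begin{equation} \label{eq:free}
\norm{(-\Delta-z)^{-1}f}_{L^2_{-\delta}} \leq C \lambda^{-1/2} \norm{f}_{L^2_\delta}.
\end{equation}

This note concerns the corresponding bound for the operator
\[
H = -\Delta + 2W\cdot D + (D\cdot W) + V, \qquad D = -i\nabla,
\]
with $W \in L^\infty(\mR^n,\mR^n)$ and $V \in L^\infty(\mR^n,\mR)$. It is defined by the Hermitian form
\begin{equation} \label{eq:form}
(Hu,\phi) = (\nabla u,\nabla\phi) + (Du,W\phi) + (Wu,D\phi) + (Vu,\phi), \qquad u,\phi \in H^1.
\end{equation}
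Here $(\,\cdot\,,\,\cdot\,)$ is the $L^2$ inner product, or its extension to $H^{-1}\times H^1$, and $\norm{\,\cdot\,}$ will be the $L^2$ norm. If $\Im z \neq 0$, the imaginary part of $((H-z)u,u)$ controls $\norm{u}^2$, and the real part then controls $\norm{\nabla u}^2$. By the Lax--Milgram lemma, $H-z$ has a bounded inverse $R(z): H^{-1} \to H^1$. Its restriction to $L^2$ is the resolvent of the self-adjoint operator associated with \eqref{eq:form}.

At energy $\lambda$ the magnetic terms have size $\lambda^{1/2}$, which cancels the gain in \eqref{eq:free}. A large $W$ is therefore not a small perturbation at any energy. For $n \geq 3$, this difficulty was overcome in \cite{EGS, CCV1} under continuity assumptions on $W$, in \cite{CCV2} when $\nabla\cdot W$ is bounded, and by Vodev \cite{Vodev} with no regularity assumption on the short range part of $W$. Mero\~no, Potenciano-Machado and Salo \cite{MPS} then treated all $n \geq 2$. More recently, Larra\'in-Hubach, Shapiro and Vodev \cite{LSV1} (see also \cite{LSV2}) used Carleman estimates to cover medium frequencies as well, for short range potentials and $n \geq 3$.

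The hypotheses of \cite{MPS} are that $V = V^L+V^S$ and $W = W^L+W^S$, with real long and short range parts satisfying
\begin{gather}
\abs{W^L} \leq C_0\br{x}^{-\sigma}, \qquad \abs{\nabla W^L} + \abs{\nabla V^L} \leq C_0\br{x}^{-1-\sigma}, \label{eq:long} \\
\abs{W^S} + \abs{V^S} \leq C_0\br{x}^{-1-\sigma}, \label{eq:short}
\end{gather}
for some $C_0,\sigma>0$. Our aim is a simple proof of their main result.

\begin{Theorem} \label{thm:main}
Let $n \geq 2$ and $\delta>1/2$, and suppose that \eqref{eq:long} and \eqref{eq:short} hold. There are constants $C$ and $\lambda_0 = \lambda_0(n,\delta,V,W)$ with the following property. If $\Re z = \lambda \geq \lambda_0$, $0<\abs{\Im z}\leq 1$ and $f \in L^2_\delta$, then
\begin{equation} \label{eq:main1}
\norm{\p^{\alpha_1}R(z)\p^{\alpha_2}f}_{L^2_{-\delta}} \leq C\lambda^{\frac{\abs{\alpha_1}+\abs{\alpha_2}-1}{2}}\norm{f}_{L^2_\delta}, \qquad \abs{\alpha_1},\abs{\alpha_2}\leq 1.
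\end{equation}
If in addition $\nabla\cdot W^S \in L^\infty$, then also
\begin{equation} \label{eq:main2}
\norm{\p^{\alpha}R(z)f}_{L^2_{-\delta}} \leq C\lambda^{\frac{\abs{\alpha}-1}{2}}\norm{f}_{L^2_\delta}, \qquad \abs{\alpha}\leq 2.
\end{equation}
The constant $C$ depends only on $n$, $\delta$, $\sigma$ and $\norm{\br{x}^{1+\sigma}W^S}_{L^\infty}$.
\end{Theorem}

This differs in two respects from \cite[Theorem 1.1]{MPS} (we refer to the arXiv version). First, \eqref{eq:main2} requires no decay of $\nabla\cdot W^S$. Second, the constant is written there as $C(n,\delta)$, although the proof given there produces a constant that depends on the potentials. The next theorem shows that the statement with $C(n,\delta)$ is false for $n \geq 3$, and proves it in the remaining dimension.

\begin{Theorem} \label{thm:constant}
Let $\delta>1/2$.
\begin{enumerate}
\item[(a)] If $W^S$ is continuous, or if $n=2$, then Theorem \ref{thm:main} holds with $C = C(n,\delta)$.
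\item[(b)] Let $n \geq 3$ and $V=0$. For every $C>0$ there is a compactly supported $W \in L^\infty(\mR^n,\mR^n)$, with $\nabla\cdot W \in L^\infty$, for which \eqref{eq:main1} with $\alpha_1=\alpha_2=0$ fails at arbitrarily large $\lambda$.
\end{enumerate}
\end{Theorem}

The proofs in \cite{Vodev, MPS, LSV1} start from a Carleman estimate for a conjugated operator. Since the short range perturbation only maps $H^1$ to $H^{-1}$, this estimate is then transferred to $H^{-1}$ through weighted resolvent bounds for the conjugated operator. In \cite{MPS} a density argument follows, to pass from test functions to the solution $u$.

We work directly with $u$ and with its average $v$ over balls of radius $\lambda^{-1/2}/16$. The function $v$ is smooth and solves the long range equation with a right hand side in $L^2$, so a commutator inequality applies to it as it stands. Testing the original equation with a multiple of $u-2v$ shows that $\nabla v$ controls the whole weighted energy of $u$. Thus no operator is conjugated, no auxiliary resolvent is estimated, and no approximation of $u$ is needed.

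Several ingredients come from earlier work. The commutator inequality is of Morawetz type \cite{Morawetz, RT}. The idea of absorbing $W^S$ with a bounded exponential weight containing a large parameter is taken from \cite{Vodev, MPS}, as is the use of the symmetry of $H$ to handle $\Im z$. Our vector field is a variant of the one in \cite{MPS}. Averaging plays the role of the elliptic resolvent in \cite{Vodev}, and its commutator with a Lipschitz coefficient is bounded as in \cite{Friedrichs}. The test function $u-2v$, which reverses the sign of the low frequencies, is modelled on the $T$-coercivity method for the Helmholtz equation \cite{Ciarlet}.

Section \ref{sec:commutator} contains the commutator inequality, Section \ref{sec:average} the two facts we need about $v$, and Section \ref{sec:absorb} the proof of Theorem \ref{thm:main}. Theorem \ref{thm:constant}, which is not used in that proof, is the subject of Section \ref{sec:constant}.

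\section{The commutator inequality} \label{sec:commutator}

Put $k = \lambda^{1/2} \geq 1$. We may assume that $\sigma \leq 1$. Let
\[
\omega = \frac{x}{\br{x}}, \qquad \mu = \frac12\left(\br{x}^{-2\delta} + \sigma\br{x}^{-1-\sigma}\right), \qquad \psi = \frac12\left(\frac{\br{x}^{1-2\delta}}{2\delta-1} + \br{x}^{-\sigma}\right),
\]
so that $\nabla\psi = -\mu\omega$. By \eqref{eq:short} we can fix $M$ with
\begin{equation} \label{eq:M}
\abs{W^S} \leq M\mu.
\end{equation}
For a parameter $\tau \geq 1$, to be chosen in terms of $M$, we define a vector field and two weights by
\[
X = e^{-\tau\psi}\omega, \qquad m = e^{-\tau\psi}\mu, \qquad m_* = e^{-\tau\psi}\mu^{-1}.
\]
For a weight $w$ we write $\norm{\phi}_w = \norm{w^{1/2}\phi}$, and we set
\[
N(\phi)^2 = \norm{\nabla\phi}_m^2 + k^2\norm{\phi}_m^2.
\]

We use three kinds of constants, which may change from line to line. From now on $C$ depends only on $n$ and $\delta$, while $C_\tau$ may also depend on $\tau$, and $K$ may further depend on $\sigma$, $M$ and the potentials. None of them depends on $z$ or $f$. ``For large $k$'' means for $k \geq K$.

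Since $0 \leq \psi \leq C$, $\mu \leq \br{x}^{-1}$ and $\abs{\nabla\mu} \leq C\mu\br{x}^{-1}$, we have
\begin{equation} \label{eq:weights}
\begin{gathered}
\br{x}^{-2\delta} \leq C_\tau m, \qquad \br{x}^{-1-\sigma} \leq Km, \qquad m \leq 1, \qquad m_* \leq 2\br{x}^{2\delta}, \\
\abs{\nabla\log m} + \abs{\nabla \log m_*} \leq C_\tau, \qquad \abs{\p^\alpha X} \leq C_\tau\br{x}^{-\abs{\alpha}} \quad (\abs{\alpha}\leq 2).
\end{gathered}
\end{equation}
Moreover $I-\omega\otimes\omega \geq 0$, so the Jacobian matrix of $X$ satisfies
\begin{equation} \label{eq:convex}
X' = e^{-\tau\psi}\left(\frac{I-\omega\otimes\omega}{\br{x}} + \tau\mu\,\omega\otimes\omega\right) \geq m\big(I + (\tau-1)\,\omega\otimes\omega\big).
\end{equation}

The multiplier and the long range operator are
\[
A = X\cdot\nabla + \tfrac12(\nabla\cdot X), \qquad H_L = -\Delta + 2W^L\cdot D + (D\cdot W^L) + V^L.
\]
Note that $2\Re(\bar\phi A\phi) = \nabla\cdot(X\abs{\phi}^2)$. In particular $\Re(\phi,A\phi) = 0$ for $\phi \in H^1$.

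\begin{Lemma} \label{lemma:commutator}
Every $v \in H^2$ satisfies
\[
\norm{\nabla v}_m^2 + (\tau-1)\norm{\omega\cdot\nabla v}_m^2 \leq \Re(H_Lv,Av) + Kk^{-1}N(v)^2.
\]
\end{Lemma}

\begin{proof}
Write $H_L = -\sum_j\Pi_j^2 + U$, where $\Pi_j = \p_j + iW^L_j$ and $U = V^L-\abs{W^L}^2$. Both $Av$ and $\Pi_jv$ belong to $H^1$. Integrating by parts and using $\Re(\Pi_jv,A\Pi_jv) = 0$, we get
\[
\Re(H_Lv,Av) = \sum_j\Re(\Pi_jv,[\Pi_j,A]v) - \tfrac12((X\cdot\nabla U)v,v),
\]
where
\[
[\Pi_j,A] = (\p_jX)\cdot\nabla + \tfrac12\p_j(\nabla\cdot X) - iX\cdot\nabla W^L_j.
\]
The part which is quadratic in $\nabla v$ is $(X'\nabla v,\nabla v)$, and we bound it from below by \eqref{eq:convex}. Every other term contains at most one derivative of $v$. Its coefficient is bounded by
\[
K\big(\abs{W^L}\abs{X'} + \abs{X''} + \abs{\nabla W^L} + \abs{\nabla U}\big) \leq K\br{x}^{-1-\sigma} \leq Km,
\]
in view of \eqref{eq:long} and \eqref{eq:weights}. These terms therefore contribute at most $K\norm{v}_m(\norm{\nabla v}_m + \norm{v}_m) \leq Kk^{-1}N(v)^2$.
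\end{proof}

\begin{Remark}
The factor $\tau$ is gained only in the direction $\omega$. This will suffice, because $A$ differentiates only in that direction. The dimension plays no role, since the terms involving $X''$ are of lower order and their sign does not matter.
\end{Remark}

\section{Averaging over a fraction of a wavelength} \label{sec:average}

Fix $f$ with $\norm{f}_{L^2_\delta} \leq 1$ and a multi-index with $\abs{\alpha_2}\leq 1$, and put
\[
F = k^{-\abs{\alpha_2}}\p^{\alpha_2}f, \qquad u = R(z)F \in H^1, \qquad N = N(u) < \infty.
\]
By the first inequality in \eqref{eq:weights}, estimate \eqref{eq:main1} will follow once we show that $N \leq C_\tau$. The same inequality gives
\begin{equation} \label{eq:F}
\abs{(F,\phi)} \leq C_\tau k^{-1}N(\phi), \qquad \phi \in H^1.
\end{equation}

Fix a smooth radial function $\rho \geq 0$ with integral one, supported in the unit ball, and define
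\[
h = \frac{1}{16k}, \qquad \rho_h(x) = h^{-n}\rho(x/h), \qquad J\phi = \rho_h*\phi, \qquad v = Ju \in H^2.
\]
Let $w$ be any of the weights $1$, $m$, $m_*$. For large $k$, \eqref{eq:weights} shows that $w(x) \leq 4w(y)$ whenever $\abs{x-y}\leq h$. Translations by at most $h$ then increase $\norm{\,\cdot\,}_w$ by a factor of at most $2$, and Minkowski's inequality gives
\begin{equation} \label{eq:J}
\norm{J\phi}_w \leq 2\norm{\phi}_w, \qquad \norm{\nabla J\phi}_w \leq Ck\norm{\phi}_w, \qquad \norm{\phi-J\phi}_w \leq 2h\norm{\nabla\phi}_w.
\end{equation}
For the last bound we wrote $\phi(x)-\phi(x-y) = \int_0^1 y\cdot\nabla\phi(x-ty)\,dt$. In particular $N(v) \leq 2N$. It is essential that the constants in \eqref{eq:J} do not depend on $\tau$.

The first lemma says that nothing is lost in passing from $u$ to $v$.

\begin{Lemma} \label{lemma:energy}
For large $k$ one has $N \leq 4\norm{\nabla v}_m + 1$.
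\end{Lemma}

\begin{proof}
Let $\phi = u-2v$, so that $N(\phi) \leq 5N$. We expand the identity $((H-z)u,m\phi) = (F,m\phi)$ using \eqref{eq:form}. Apart from
\[
E = (\nabla u,m\nabla\phi) - k^2(u,m\phi),
\]
each term on the left has at most one derivative on $u$ and $\phi$ together, and a coefficient bounded by $Km$. With \eqref{eq:F} this gives $\abs{E} \leq Kk^{-1}(N^2+N)$, which is at most $\frac14(N^2+N)$ for large $k$. On the other hand, since $-\phi = u-2(u-v)$,
\[
E = N^2 - 2(\nabla u,m\nabla v) - 2k^2(u,m(u-v)).
\]
By \eqref{eq:J} the last term has modulus at most $4hkN^2 = \frac14N^2$. Hence $\frac12N^2 \leq 2N\norm{\nabla v}_m + \frac14N$.
\end{proof}

The second lemma describes the equation solved by $v$.

\begin{Lemma} \label{lemma:equation}
For large $k$ the function $g = (H_L-z)v$ satisfies
\[
\norm{g}_{m_*} \leq C_1MN + C + Kk^{-1}N,
\]
where $C_1$ depends only on $n$.
\end{Lemma}

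\begin{proof}
Applying $J$ to the equation $(H-z)u = F$ gives
\begin{equation} \label{eq:g}
g = JF - J(W^S\cdot Du) - D\cdot J(W^Su) + r,
\end{equation}
where $r = [H_L,J]u - J(V^Su)$. We use \eqref{eq:J} with $w = m_*$. For the first term, $\norm{JF}_{m_*} \leq C\norm{f}_{m_*} \leq C$. By \eqref{eq:M} we have $\abs{W^S}^2m_* \leq M^2m$, so the next two terms have total norm at most $C_1MN$.

Finally, $J$ commutes with $\Delta$. Writing $b = (D\cdot W^L) + V^L$, we thus have
\[
r(x) = \int\rho_h(x-y)\Big[2\big(W^L(x)-W^L(y)\big)\cdot Du(y) + \big(b(x)-b(y)-V^S(y)\big)u(y)\Big]dy.
\]
For $\abs{x-y}\leq h$, conditions \eqref{eq:long} and \eqref{eq:short} bound the coefficient of $Du(y)$ by $Kh\mu(x)$ and that of $u(y)$ by $K\mu(x)$. Hence $\abs{r} \leq K\mu J(h\abs{\nabla u}+\abs{u})$, and $\norm{r}_{m_*} = \norm{r/\mu}_m \leq Kk^{-1}N$.
\end{proof}

\section{Absorbing the short range terms} \label{sec:absorb}

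\begin{proof}[Proof of Theorem \ref{thm:main}]
We insert $H_Lv = zv+g$ in Lemma \ref{lemma:commutator} and estimate the two resulting terms, always for large $k$.

The imaginary part of $((H-z)u,u) = (F,u)$, together with \eqref{eq:F}, gives $\abs{\Im z}\norm{u}^2 \leq C_\tau k^{-1}N$. Since $(v,Av) = i\Im(v,X\cdot\nabla v)$ and $\abs{X}\leq 1$, it follows from \eqref{eq:J} with $w=1$ that
\[
\abs{\Re(zv,Av)} \leq \abs{\Im z}\norm{v}\norm{\nabla v} \leq Ck\abs{\Im z}\norm{u}^2 \leq C_\tau N.
\]
Next, $X = (m_*m)^{1/2}\omega$ and $\abs{\nabla\cdot X} \leq K(m_*m)^{1/2}$. By Lemma \ref{lemma:equation},
\begin{align*}
\abs{(g,Av)} &\leq \norm{g}_{m_*}\big(\norm{\omega\cdot\nabla v}_m + K\norm{v}_m\big) \\
&\leq C_1MN\norm{\omega\cdot\nabla v}_m + CN + Kk^{-1}N^2 \\
&\leq 32C_1^2M^2\norm{\omega\cdot\nabla v}_m^2 + \tfrac{1}{128}N^2 + CN + Kk^{-1}N^2.
\end{align*}
We choose $\tau = 1+32C_1^2M^2$. The terms containing $\omega\cdot\nabla v$ then cancel in Lemma \ref{lemma:commutator}, and Lemma \ref{lemma:energy} yields
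\begin{equation} \label{eq:final}
N^2 \leq 32\norm{\nabla v}_m^2 + 2 \leq \left(\tfrac14 + Kk^{-1}\right)N^2 + C_\tau N + 2.
\end{equation}
Thus $N \leq C_\tau$ for large $k$, which proves \eqref{eq:main1}. The constant depends only on $n$, $\delta$ and $M$, and one may take $M = 2\sigma^{-1}\norm{\br{x}^{1+\sigma}W^S}_{L^\infty}$.

It remains to prove \eqref{eq:main2} for $\abs{\alpha}=2$. Take $\alpha_2=0$. As $\nabla\cdot W$ is now bounded, the equation gives $\abs{\Delta u} \leq \abs{f} + k^2\abs{u} + K(\abs{\nabla u}+\abs{u})$. By Plancherel's theorem, the Leibniz rule and the bound on $N$,
\[
\norm{\p^\alpha(\br{x}^{-\delta}u)} \leq \norm{\Delta(\br{x}^{-\delta}u)} \leq C_\tau k + K.
\]
Using the Leibniz rule once more, we get $\norm{\p^\alpha u}_{L^2_{-\delta}} \leq C_\tau k$ for large $k$.
\end{proof}

\begin{Remark}
By weak lower semicontinuity of the norm, the estimates carry over to the limits $R(\lambda\pm i0)f$ whenever these exist weakly, as in \cite[Theorem 1.2]{MPS}.
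\end{Remark}

\section{The dependence of the constant on the potentials} \label{sec:constant}

The size of $W^L$ affects only $\lambda_0$. To prove Theorem \ref{thm:constant}(a) we therefore move a smooth approximation of $W^S$ into $W^L$. In the plane an approximation in $L^2$ is enough, because of the following null form estimate. Its proof is a classical change of variables, compare \cite{Fefferman, KM}. We write $T_j = D_j/\abs{D}$.

\begin{Lemma} \label{lemma:null}
Let $\phi \in H^1(\mR^2)$ and $Q_{jl} = \Im\big(T_j\phi\,\overline{T_l\phi} + \phi\,\overline{T_jT_l\phi}\big)$. Then
\[
\norm{Q_{jl}} \leq C\norm{\br{\abs{D}-k}\phi}^2,
\]
with an absolute constant $C$.
\end{Lemma}

\begin{proof}
Let $\theta$ and $\theta'$ be the unit vectors in the directions of $\xi$ and $\xi-\zeta$. Then
\[
\widehat{Q}_{jl}(\zeta) = \frac{1}{(2\pi)^2}\int q\,\hat\phi(\xi)\overline{\hat\phi(\xi-\zeta)}\,d\xi, \qquad q = \frac{1}{2i}(\theta+\theta')_j(\theta'-\theta)_l,
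\]
and $\abs{q} \leq \frac12\abs{\theta+\theta'}\abs{\theta-\theta'} = \abs{\det(\theta,\theta')} \leq 1$. For $\zeta\neq 0$, the map $\xi\mapsto(\abs{\xi},\abs{\xi-\zeta})$ is at most two-to-one and has Jacobian $\det(\theta,\theta')$. Hence
\[
\int\frac{\abs{q}^2\,d\xi}{\br{\abs{\xi}-k}^2\br{\abs{\xi-\zeta}-k}^2} \leq 2\pi^2.
\]
With $G(\xi) = \br{\abs{\xi}-k}^2\abs{\hat\phi(\xi)}^2$, the Cauchy--Schwarz inequality gives $\abs{\widehat{Q}_{jl}(\zeta)}^2 \leq C\int G(\xi)G(\xi-\zeta)\,d\xi$. Now integrate in $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}(a)]
After halving $\sigma$, we may assume that $W^S/\mu \to 0$ at infinity. If $W^S$ is continuous, there is then a real $W_1 \in C^\infty_c$ with $\abs{W^S-W_1}\leq\mu$. Moving $W_1$ into $W^L$ allows us to take $M=1$, and the claim follows.

Now let $n=2$. Fix a ball $B$ outside which $\abs{W^S}\leq\mu$. Given $\eta>0$, move a suitable real field in $C^\infty_c(B)$ into $W^L$, so that the new short range part has the form
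\[
W^S = W_2 + Y, \qquad \abs{W_2}\leq\mu, \qquad Y \in L^\infty, \quad \operatorname{supp}Y \subset \overline{B}, \quad \norm{Y}\leq\eta.
\]
The constants $K$ now depend on $\eta$, and we write $K_0$ for those that do not. We repeat Section \ref{sec:absorb} with $M=1$, leaving the two terms of \eqref{eq:g} that contain $Y$ unestimated. This gives \eqref{eq:final}, with $\tau$ an absolute constant and with an additional term $32\abs{\Gamma}$ on the right, where
\[
\Gamma = \Re\big[(Y\cdot Du,JAJu) + (Yu,DJAJu)\big].
\]
We claim that
\begin{equation} \label{eq:Gamma}
\abs{\Gamma} \leq (K_0\eta + Kk^{-1})(N+1)^2.
\end{equation}
Taking first $\eta$ small and then $k$ large, we deduce that $N \leq C$, and both estimates follow as before with a constant depending only on $\delta$.

To prove \eqref{eq:Gamma}, fix $\chi \in C^\infty_c$ equal to one within distance one of $B$. We may replace $u$ by $\phi = \chi u$ in $\Gamma$. The equation for $u$ gives
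\[
(-\Delta-k^2)\phi = f_0 + k^{-1}\nabla\cdot f_1, \qquad \norm{f_0}+\norm{f_1} \leq K_0(N+1).
\]
Here the potentials enter only through $\norm{V}_{L^\infty}$ and $\norm{W}_{L^\infty}$, so the constant is indeed independent of $\eta$. We divide the Fourier transform of this equation by $\abs{\xi}+k$ and use $\norm{\phi} \leq K_0k^{-1}N$, to obtain
\begin{equation} \label{eq:Z}
Z := \norm{\br{\abs{D}-k}\phi} \leq K_0k^{-1}(N+1).
\end{equation}

We have $J^2 = p(\abs{D}/k)$ for a fixed Schwartz function $p$, and $c = p(1)$ lies in $[0,1]$. For $\abs{\alpha}\leq 2$ the function $t^{\abs{\alpha}}p(t)$ is Lipschitz. Thus, with errors measured in $L^2$,
\[
D_j\phi = kT_j\phi + O(Z), \qquad D^\alpha J^2\phi = ck^{\abs{\alpha}}T^\alpha\phi + O(k^{\abs{\alpha}-1}Z).
\]
Since $X$ is Lipschitz, the kernels of $[J,X_l]$ and $[D_jJ,X_l]$ show that these operators have norms $O(k^{-1})$ and $O(1)$ on $L^2$. Summing over repeated indices, we find
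\[
JAJ\phi = ickX_lT_l\phi + O(Z), \qquad D_jJAJ\phi = ick^2X_lT_jT_l\phi + O(kZ).
\]
Consequently
\[
\Big|\Gamma - ck^2\int Y_jX_lQ_{jl}\,dx\Big| \leq KkZ^2.
\]
By Lemma \ref{lemma:null} the integral has modulus at most $C\eta Z^2$. Now \eqref{eq:Z} gives \eqref{eq:Gamma}.
\end{proof}

The example for $n \geq 3$ is based on Bragg reflection. A planar potential oscillating at the scale $k^{-1}$ can nearly trap a wave of frequency $k$, and the remaining variables leave room for infinitely many such potentials.

\begin{proof}[Proof of Theorem \ref{thm:constant}(b)]
We first work in $\mR^2$. Fix a smooth $a \geq 0$, supported in the unit disc, with $\norm{a}=1$. For $\eta>0$ put $\beta = 2\nabla a/(a+\eta)$. Since $\nabla a = 0$ wherever $a=0$, dominated convergence shows that $\norm{\eta\beta}\to 0$ as $\eta\to 0$. Write $c_j = \cos kx_j$ and $s_j = \sin kx_j$, and set
\[
W^{(k)} = \beta_1\,(c_1c_2,\,s_1s_2) - \beta_2\,(s_1s_2,\,c_1c_2).
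\]
Both trigonometric fields are divergence free. So for fixed $\eta$, the functions $W^{(k)}$ and $\nabla\cdot W^{(k)}$ are bounded uniformly in $k$. Let $H_k$ be the corresponding operator with $V=0$. With errors measured in $L^2$ as $k\to\infty$,
\begin{align*}
&(H_k-k^2)\big(a(c_1+ic_2)\big) \\
&\qquad = 2k\big(s_1\p_1a + is_2\p_2a + ias_1W^{(k)}_1 - as_2W^{(k)}_2\big) + O(1) \\
&\qquad = k\eta(\beta_1s_1 + i\beta_2s_2) + ke_k + O(1).
\end{align*}
Here we used $2s_j^2 = 1-\cos 2kx_j$ and $2\nabla a - a\beta = \eta\beta$, and we put
\[
e_k = ia(\beta_1c_2\sin 2kx_1 + \beta_2s_2\cos 2kx_1) + a(\beta_1s_1\cos 2kx_2 + \beta_2c_1\sin 2kx_2).
\]
All the frequencies in the oscillating factors of $e_k$ have length $\sqrt5\,k$, so $(H_k-k^2)e_k = 4k^2e_k + O(k)$. Hence $\phi_k = a(c_1+ic_2) - e_k/(4k)$ satisfies
\begin{equation} \label{eq:quasimode}
\norm{(H_k-k^2)\phi_k} \leq k\norm{\eta\beta} + O(1), \qquad \norm{\phi_k}\to 1.
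\end{equation}

Now write $x = (x',x'') \in \mR^2\times\mR^{n-2}$. Choose disjoint open balls $B_1,B_2,\dots$ in the unit ball of $\mR^{n-2}$, functions $\chi_\nu\in C^\infty_c(B_\nu)$ with $\norm{\chi_\nu}=1$, and numbers $k_\nu\to\infty$ with $\norm{\Delta\chi_\nu}/k_\nu\to 0$. Define
\[
W(x) = \sum_\nu \mathbf{1}_{B_\nu}(x'')\,\big(W^{(k_\nu)}(x'),0\big), \qquad u_\nu(x) = \phi_{k_\nu}(x')\chi_\nu(x'').
\]
The field $W$ is bounded and compactly supported. Its divergence is bounded, because $W$ has no component in the $x''$ directions.

Let $z_\nu = k_\nu^2+i$ and $f_\nu = (H-z_\nu)u_\nu$. By \eqref{eq:quasimode},
\[
\norm{f_\nu} \leq k_\nu\big(\norm{\eta\beta}+o(1)\big), \qquad \norm{u_\nu}\to 1,
\]
and both functions are supported where $\br{x}^2\leq 3$. If \eqref{eq:main1} with $\alpha_1=\alpha_2=0$ held for $z_\nu$ and $f_\nu$ for infinitely many $\nu$, we would get $1 \leq 3^\delta C\norm{\eta\beta}$. This is false when $\eta$ is small enough.
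\end{proof}

\end{document}
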